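\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\type}{type}

\begin{document}

\title[Macdonald processes and matrices over function fields]
{Macdonald processes, Pieri rules, and random triangular matrices over rational function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Jordan types of the corners of a random triangular matrix over a finite field $\F$ grow according to the Pieri rule for Hall-Littlewood functions with $t=1/|\F|$. We extend this result to Macdonald functions with arbitrary $0<q<1$ by passing to the rational function field $\F(z)$. The normalized Pieri coefficients are shown to be the probabilities for the Jordan type of a random extension of a nilpotent endomorphism of a vector bundle on the projective line. This yields a random matrix model for ascending Macdonald processes. We also exhibit an infinite triangular matrix of random polynomials, with degrees governed by a Poisson process, whose corners have Jordan types distributed according to a Macdonald measure.
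\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Consider an infinite strictly upper triangular matrix with independent uniform entries from a finite field $\F$. The Jordan types of its upper left corners form a Markov chain on partitions \cite{bor:limit,kir:variations}, and the transition probabilities are normalized Pieri coefficients of the Hall-Littlewood functions at $t=1/|\F|$ (cf.\ \cite{buf-pet:law,ful:random,gor-ker-ver:finite}). Behind this lies the fact that the structure constants of these functions count invariant subspaces of nilpotent matrices \cite[Chs.~II, III]{mac:symmetric}. The same fact connects Hall-Littlewood processes with products of $p$-adic matrices \cite{pes:limits}, and $q$-Whittaker functions with flags over finite fields \cite{kar-tho:whittaker}.

On the side of symmetric functions the picture has a second parameter $q$. The corresponding measures on partitions and growth processes go back to Kerov \cite{ker:asymptotic} and Fulman \cite{ful:probabilistic}, and they belong to the Macdonald processes of Borodin and Corwin \cite{bor-cor:macdonald}. Their extreme central measures were classified by Matveev \cite{mat:macdonald}. For general $q$ these processes are defined by formulas, however, and to our knowledge no ensemble of matrices has been found that produces them.

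The closest result is due to Mellit \cite{mel:poincare}, who built on work of Schiffmann and Mozgovoy \cite{moz-sch:counting,sch:indecomposable}. He counted vector bundles on a curve over $\F$ equipped with a nilpotent endomorphism of fixed generic Jordan type and with invariant flags at marked points. The count factorizes, and each marked point contributes a modified Macdonald polynomial. This concerns one partition at a time. A process requires knowing how the generic Jordan type changes when the rank grows.

In this paper we determine that change. We sharpen Mellit's factorization by showing that the local Jordan types are independent of the cokernel of the endomorphism. It follows that the Jordan type of a random extension by a trivial bundle obeys Macdonald's Pieri rule for vertical strips. Iteration gives a block triangular matrix over $\F(z)$ whose corners realize an ascending Macdonald process. The parameter $q\in(0,1)$ is arbitrary, whereas $1/t$ is a prime power, as it is in the classical case $q=0$. The construction covers the Pieri coefficients only. In particular, it does not prove the conjectured positivity of the general $(q,t)$-Littlewood-Richardson coefficients (cf.\ \cite{mat:macdonald}).

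Section \ref{sec2} introduces a probability measure on bundles with a nilpotent endomorphism and proves the independence property. In Section \ref{sec3} we identify the distribution of the fibers and derive the Pieri rule for random extensions, along with a two-parameter analog of the Hall numbers. Section \ref{sec4} contains the two matrix models and their specializations at $q=0$ and $q=t$.

\section{Random nilpotent endomorphisms}\label{sec2}

\subsection{Symmetric functions and block triangular matrices}
Throughout, $\F$ is a finite field, $\K=\F(z)$, and
\begin{equation}\label{parameters}
\boxed{t=1/|\F|,\qquad 0<q<1.}
\end{equation}
We follow the notation of \cite{mac:symmetric}. Thus $\lambda'$ is the conjugate of a partition $\lambda$, $\preceq$ is the dominance order, $n(\lambda)=\sum_i(i-1)\lambda_i$, and
\begin{equation*}
c_\lambda=\prod_{u\in\lambda}(1-q^{a(u)}t^{l(u)+1}),\qquad
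c'_\lambda=\prod_{u\in\lambda}(1-q^{a(u)+1}t^{l(u)}),\qquad
b_\lambda=c_\lambda/c'_\lambda ,
\end{equation*}
where $a(u)$ and $l(u)$ are the arm and leg lengths. Let $\tau$ denote the specialization $x=(1,t,t^2,\ldots)$. The Macdonald functions $P_\lambda=P_\lambda(x;q,t)$ are unitriangular in the monomial basis with respect to $\preceq$, and they satisfy \cite[Ch.~VI, Eqs.~(4.13), (6.17), (6.24)]{mac:symmetric}
\begin{subequations}
\begin{equation}\label{cauchy}
\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y)=\Pi(x,y;q,t)
=\prod_{i,j}\prod_{d\geq0}\frac{1-tq^dx_iy_j}{1-q^dx_iy_j},
\end{equation}
\begin{equation}\label{principal}
P_\lambda(\tau)=t^{n(\lambda)}/c_\lambda ,
\end{equation}
\begin{equation}\label{pieri}
P_\lambda\, e_r=\sum_{|\nu|=|\lambda|+r}\psi'_{\nu/\lambda}P_\nu .
\end{equation}
\end{subequations}
Here $e_r=P_{1^r}$ is the elementary symmetric function. The coefficient $\psi'_{\nu/\lambda}$ is an explicit positive product if $\nu/\lambda$ is a vertical strip, and it vanishes otherwise. These formulas remain valid for the Hall-Littlewood functions $P_\lambda(x;0,t)$.

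The \emph{type} of a nilpotent matrix is the partition formed by the sizes of its Jordan blocks. To a nilpotent matrix $A$ of type $\kappa$ over $\F$ we attach the symmetric function
\begin{equation}\label{chi}
\chi_A=\chi_\kappa=\frac{P_\kappa(x;0,t)}{P_\kappa(\tau;0,t)} .
\end{equation}
By \cite[Ch.~II, Eq.~(1.6)]{mac:symmetric} and Eq.~\eqref{principal}, the order $a_\kappa$ of the centralizer of $A$ in $\GL_{|\kappa|}(\F)$ is given by
\begin{equation}\label{centralizer}
1/a_\kappa=t^{|\kappa|+2n(\kappa)}/b_\kappa(0,t)=t^{|\kappa|}\,b_\kappa(0,t)\,P_\kappa(\tau;0,t)^2 .
\end{equation}
We will use the classical description of the Hall algebra in the following form.

\begin{lemma}[Multiplicativity]\label{hall:lem}
Let $A$ be a block upper triangular matrix over $\F$ with fixed nilpotent diagonal blocks $A_1,\ldots,A_k$ and with independent uniform entries above these blocks. Then the expectation of $\chi_A$ equals $\chi_{A_1}\cdots\chi_{A_k}$.
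\end{lemma}

\begin{proof}
By induction we may take $k=2$. Let $\lambda,\mu$ be the types of $A_1,A_2$, and let $g^\nu_{\lambda\mu}$ be the number of invariant subspaces of type $\lambda$ and cotype $\mu$ for a nilpotent matrix of type $\nu$. Counting in two ways the pairs formed by such a matrix and such a subspace gives
\begin{equation*}
\Prob(\type A=\nu)=g^\nu_{\lambda\mu}\,a_\lambda a_\mu/a_\nu .
\end{equation*}
By \cite[Ch.~III, \S3]{mac:symmetric}, the coefficient of $P_\nu(x;0,t)$ in $P_\lambda(x;0,t)P_\mu(x;0,t)$ is $t^{n(\nu)-n(\lambda)-n(\mu)}g^\nu_{\lambda\mu}$. Eqs.~\eqref{principal} and \eqref{centralizer} then show that the above probability is the coefficient of $\chi_\nu$ in $\chi_\lambda\chi_\mu$.
\end{proof}

\subsection{A measure on bundles}
Every vector bundle on the projective line over $\F$ is isomorphic to a sum $E=\cO(d_1)\oplus\cdots\oplus\cO(d_n)$, of degree $\deg E=d_1+\cdots+d_n$. A section $s\in H^0(E)$ is a column of polynomials in $z$, and an endomorphism $\theta$ is a matrix of polynomials, subject to
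\begin{equation}\label{degrees}
\deg s_i\leq d_i,\qquad \deg\theta_{ij}\leq d_i-d_j .
\end{equation}
(A negative bound means that the entry vanishes.) The endomorphisms $\theta(0)$ and $\theta(\infty)$ of the fibers at $0$ and $\infty$ are given by the constant terms and by the coefficients of $z^{d_i-d_j}$, respectively.

We call $E$ \emph{nonnegative} if all $d_i\geq0$. This is equivalent to $\Hom(E,\cO(-1))=0$, and also to $H^1(E(-1))=0$. For such a bundle $H^1(E)=0$, and $H^0(E)$ maps onto the fiber at $0$.

A \emph{pair of type $\lambda$} is a nonnegative bundle $E$ together with a nilpotent endomorphism $\theta$ that has type $\lambda$ as a matrix over $\K$. Its isomorphism class is given the weight
\begin{equation}\label{weight}
w(E,\theta)=\frac{q^{\deg E}}{|\Aut(E,\theta)|} .
\end{equation}
Let $Z_\lambda$ be the total weight of the classes of type $\lambda$. It is positive, as one sees from the trivial bundle. It is finite because $|\End E|\leq(1-t)^{-n}|\Aut E|$ in rank $n$. We write $\mathbf{P}_\lambda=w/Z_\lambda$ for the resulting probability measure and $\mathbf{E}_\lambda$ for its expectation.

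\subsection{Independence of the cokernel and the fibers}
Fix a nilpotent operator $N$ of type $\lambda$ on $V=\K^{|\lambda|}$, and let $G$ be its centralizer in $\GL(V)$. For a place $v$ of $\K$, let $\K_v$ be the completion and $\cO_v$ its ring of integers. A \emph{lattice} in $V$ is a family $L=(L_v)$ of $\cO_v$-lattices $L_v\subset V\otimes\K_v$, almost all of which are spanned by one fixed basis of $V$. Lattices are the same as bundles with generic fiber $V$, and
\begin{equation*}
\deg L-\deg L'=\sum_v[L_v:L'_v],\qquad
[L_v:L'_v]=\dim_\F\frac{L_v}{L_v\cap L'_v}-\dim_\F\frac{L'_v}{L_v\cap L'_v}.
\end{equation*}
The classes of pairs of type $\lambda$ are the $G(\K)$-orbits of nonnegative $N$-stable lattices, and their automorphism groups are the stabilizers.

Let $\pi:V\to\bar V=V/NV$ be the projection. The lattice $\pi(L)$ in $\bar V$ is the cokernel of $\theta$ modulo torsion. Its orbit under $G(\K)$ is an invariant of the pair, which we denote by $\mathsf{C}(E,\theta)$. The next observation is a dual form of one used in \cite{mel:poincare,moz-sch:counting}.

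\begin{lemma}[Nonnegativity]\label{cokernel:lem}
An $N$-stable lattice $L$ is nonnegative if and only if $\pi(L)$ is nonnegative. In that case $H^0(L)\to H^0(\pi(L))$ is surjective.
\end{lemma}

\begin{proof}
Composition with $N$ is a nilpotent operator on $\Hom(L,\cO(-1))$ with kernel $\Hom(\pi(L),\cO(-1))$. Hence one of these spaces vanishes exactly when the other does.

Let $L$ be nonnegative and let $L'$ be the kernel of $L\to\pi(L)$. The map $N:L\to L'$ is generically surjective, so $\Hom(L',\cO(-1))$ embeds in $\Hom(L,\cO(-1))=0$. Thus $L'$ is nonnegative and $H^1(L')=0$, which gives the surjectivity.
\end{proof}

Let $\kappa_v$ denote the type of $\theta$ on the fiber at $v$, taken over the residue field of $v$.

\begin{proposition}[Independence]\label{independence:prp}
Under $\mathbf{P}_\lambda$, the invariant $\mathsf{C}$ and the types $\kappa_v$ at all places $v$ are jointly independent. The law of $\kappa_v$ depends only on $\lambda$, $q^{\deg v}$ and $t^{\deg v}$.
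\end{proposition}

The mutual independence of the $\kappa_v$ is a form of Mellit's factorization theorem \cite{mel:poincare}. The additional independence from $\mathsf{C}$ is what we need in order to treat extensions.

\begin{proof}
Let $J$ be the space of endomorphisms of $V$ that commute with $N$ and map $V$ into $NV$. Since $J^kV\subset N^kV$, this is a nilpotent algebra. The kernel of the action of $G$ on $\bar V$ is therefore the unipotent group $U=1+J$.

\emph{(i) Conditioning on the cokernel.} Fix a nonnegative lattice $C$ in $\bar V$, and let $X_C$ be the set of $N$-stable lattices $L$ with $\pi(L)=C$. All of them are nonnegative by Lemma \ref{cokernel:lem}. The set is not empty: after identifying $\bar V$ with a complement of $NV$, it contains $L^0=\sum_kN^kC$.

The classes of pairs whose invariant $\mathsf{C}$ is the orbit of $C$ are the orbits on $X_C$ of the stabilizer of $C$ in $G(\K)$. This stabilizer contains $U(\K)$ with finite index, because $\Aut C$ is finite. Passing to a subgroup of finite index multiplies every sum of the form $\sum_{\text{orbits}}f(L)/|\text{stabilizer of }L|$ by that index. Consequently, the conditional law of $(E,\theta)$ is obtained by choosing a $U(\K)$-orbit in $X_C$ with probability proportional to
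\begin{equation}\label{conditional}
q^{\deg L}/|U(\K)_L| .
\end{equation}

\emph{(ii) The mass formula.} Let $X_v$ be the set of $N$-stable $\cO_v$-lattices with image $C_v$. Then $X_C$ consists of all families $L_v\in X_v$ such that $L_v=L^0_v$ for almost all $v$. If $\A$ denotes the ring of adeles of $\K$, the $U(\A)$-orbits in $X_C$ thus correspond to the families $(\xi_v)$ of $U(\K_v)$-orbits $\xi_v\subset X_v$ with $L^0_v\in\xi_v$ for almost all $v$.

The filtration of $U$ by the subgroups $1+J^k$ has vector groups as quotients. Since $\K$ is discrete and cocompact in $\A$, the same holds for $U(\K)$ in the unimodular group $U(\A)$. We normalize the Haar measure on $U(\K_v)$ so that the stabilizer of $L^0_v$ has volume one. Decomposing $U(\K)\backslash U(\A)$ into orbits of the compact open subgroup $U(\A)_L=\prod_vU(\K_v)_{L_v}$ gives
\begin{equation*}
\sum_{L'\in U(\K)\backslash U(\A)L}\frac{1}{|U(\K)_{L'}|}
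=\frac{\operatorname{vol}\bigl(U(\K)\backslash U(\A)\bigr)}{\prod_v\operatorname{vol}U(\K_v)_{L_v}} .
\end{equation*}
The degree is constant on $U(\A)L$, because unipotent elements have determinant one. By Eq.~\eqref{conditional}, the probability of a family $(\xi_v)$ is therefore proportional to $\prod_v\omega_v(\xi_v)$, where
\begin{equation}\label{local-weight}
\omega_v(\xi_v)=\frac{q^{[L_v:L^0_v]}}{\operatorname{vol}U(\K_v)_{L_v}}\qquad(L_v\in\xi_v).
\end{equation}
So, conditionally on $\mathsf{C}$, the $\xi_v$ are independent with laws proportional to $\omega_v$. Moreover, $\kappa_v$ is a function of $\xi_v$.

\emph{(iii) Changing the cokernel.} Let $u_1,\ldots,u_\ell$ generate Jordan chains of $N$ of lengths $\lambda_1\geq\cdots\geq\lambda_\ell$. An endomorphism commuting with $N$ may send $u_i$ to any linear combination of $u_i,\ldots,u_\ell$, and it is invertible if it is invertible on $\bar V$. Hence the image of $G(\K_v)$ in $\GL(\bar V\otimes\K_v)$ contains a Borel subgroup, and so it acts transitively on the $\cO_v$-lattices.

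An element $g\in G(\K_v)$ maps the set $X_v$ belonging to $C_v$ bijectively onto the one belonging to $gC_v$. It preserves $\kappa_v$ and normalizes $U(\K_v)$. It also multiplies the weights \eqref{local-weight} by a constant, since $[gL_v:L_v]$ does not depend on $L_v$ and conjugation by $g$ rescales the Haar measure. The conditional law of $\kappa_v$ thus does not depend on $C$, which proves the joint independence.

Finally, Eq.~\eqref{local-weight} involves only $\lambda$, the number $q^{\deg v}$, and the field $\K_v$ of Laurent series over a field with $t^{-\deg v}$ elements.
\end{proof}

\section{Macdonald functions and random extensions}\label{sec3}

\subsection{Distribution of the fibers}
We record the law of $\kappa_0$ in the symmetric function
\begin{equation}\label{M}
M_\lambda=\mathbf{E}_\lambda\bigl[\chi_{\theta(0)}\bigr]=\sum_\kappa\mathbf{P}_\lambda(\kappa_0=\kappa)\,\chi_\kappa .
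\end{equation}
The following identification, and the method of proof by a count with two marked points, are due to Mellit \cite{mel:poincare}. We include the argument because our normalization is different.

\begin{proposition}[Law of a Fiber]\label{fiber:prp}
One has
\begin{equation}\label{M=P}
M_\lambda=\frac{P_\lambda(x;q,t)}{P_\lambda(\tau;q,t)}
\qquad\text{and}\qquad
Z_\lambda=\frac{t^{|\lambda|+2n(\lambda)}}{c_\lambda c'_\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
We evaluate the sum
\begin{equation*}
\Omega=\sum_{(E,\theta)}w(E,\theta)\,\chi_{\theta(0)}(x)\,\chi_{\theta(\infty)}(y)
\end{equation*}
over all classes of pairs in two ways. Proposition \ref{independence:prp} gives
\begin{equation*}
\Omega=\sum_\lambda Z_\lambda M_\lambda(x)M_\lambda(y).
\end{equation*}

Next fix $E=\bigoplus_{d\geq0}\cO(d)^{m_d}$. Its endomorphisms are block triangular with constant diagonal blocks, and they are nilpotent (respectively invertible) exactly when these blocks are. Each entry in the remaining nonzero blocks has a degree bound of at least one, so for a uniform entry the values at $0$ and $\infty$ are independent and uniform. By Lemma \ref{hall:lem}, the contribution of $E$ to $\Omega$ is
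\begin{equation*}
\frac{q^{\deg E}}{|\Aut E|}\sum_{\theta\ \text{nilpotent}}\chi_{\theta(0)}(x)\chi_{\theta(\infty)}(y)
=\prod_{d\geq0}q^{dm_d}\sum_{|\kappa|=m_d}\frac{\chi_\kappa(x)\chi_\kappa(y)}{a_\kappa}.
\end{equation*}
Summing over the $m_d$ with Eqs.~\eqref{centralizer} and \eqref{cauchy}, we obtain
\begin{equation*}
\Omega=\prod_{d\geq0}\Pi(tq^dx,y;0,t)=\Pi(tx,y;q,t)=\sum_\lambda t^{|\lambda|}b_\lambda P_\lambda(x)P_\lambda(y).
\end{equation*}

The rank of $\theta(0)^k$ is at most that of $\theta^k$ for every $k$, so $\kappa_0\preceq\lambda$. Hence $M_\lambda=\sum_{\mu\preceq\lambda}T_{\lambda\mu}P_\mu$. In degree $n$, the two expressions for $\Omega$ say that
\begin{equation*}
T^{\top}\operatorname{diag}(Z_\lambda)\,T=t^n\operatorname{diag}(b_\lambda).
\end{equation*}
Thus $T$ is invertible, and $T^\top$ is triangular in the same direction as $T^{-1}$. This forces $T$ to be diagonal. Since $M_\lambda(\tau)=1$, we get $M_\lambda=P_\lambda/P_\lambda(\tau)$ and $Z_\lambda=t^{|\lambda|}b_\lambda P_\lambda(\tau)^2$. It remains to insert Eq.~\eqref{principal}.
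\end{proof}

\subsection{Extensions by a trivial bundle}
For a pair $(E,\theta)$ and $s=(s^{(1)},\ldots,s^{(r)})\in H^0(E)^r$, define
\begin{equation}\label{extension}
\theta_s=\begin{pmatrix}\theta&s\\0&0\end{pmatrix}\in\End(E\oplus\cO^r).
\end{equation}

\begin{theorem}[Pieri Rule for Random Extensions]\label{pieri:thm}
Let $(E,\theta)$ have law $\mathbf{P}_\lambda$ and, given the pair, let $s$ be uniform in $H^0(E)^r$. Then $\theta_s$ has type $\nu$, with $|\nu|=|\lambda|+r$, with probability
\begin{equation}\label{transition}
p(\lambda,\nu)=\psi'_{\nu/\lambda}\,\frac{P_\nu(\tau)}{P_\lambda(\tau)\,e_r(\tau)} .
\end{equation}
Moreover,
\begin{equation}\label{joint}
\mathbf{E}\bigl[\mathbf{1}_{\{\type\theta_s=\nu\}}\,\chi_{\theta_s(0)}\bigr]=p(\lambda,\nu)\,M_\nu .
\end{equation}
\end{theorem}

\begin{proof}
Let $p(\lambda,\nu)$ denote the probability in question. Consider triples $(E^+,\theta^+,\varphi)$, where $(E^+,\theta^+)$ is a pair of type $\nu$ and $\varphi:E^+\to\cO^r$ is a surjection such that $\varphi\theta^+=0$ and $\theta^+$ has type $\lambda$ on $\ker\varphi$. Isomorphisms of triples are required to commute with $\varphi$. For a function $f$ of the type of a nilpotent matrix over $\F$, we compute
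\begin{equation*}
\Sigma(f)=\sum_{(E^+,\theta^+,\varphi)}\frac{q^{\deg E^+}}{|\Aut(E^+,\theta^+,\varphi)|}\,f\bigl(\theta^+(0)\bigr)
\end{equation*}
in two ways.

First we sort the triples by $E=\ker\varphi$ and $\theta=\theta^+|_E$. Since $\cO(-1)$ has no cohomology, $H^1(E(-1))\cong H^1(E^+(-1))$. So $E$ is nonnegative if and only if $E^+$ is. Then $H^1(E)=0$ and $\varphi$ splits. Hence the triples with kernel $(E,\theta)$ are, up to isomorphism, the triples $(E\oplus\cO^r,\theta_s,\mathrm{pr})$ with $\type\theta_s=\nu$. The isomorphisms between them are the matrices
\begin{equation*}
\begin{pmatrix}g&h\\0&1\end{pmatrix},\qquad g\in\Aut(E,\theta),\quad h\in H^0(E)^r,
\end{equation*}
which act by $s\mapsto gs-\theta h$. They form a group of order $|\Aut(E,\theta)|\,|H^0(E)|^r$. As $\deg E^+=\deg E$, it follows that
\begin{subequations}
\begin{equation}\label{count:a}
\Sigma(f)=Z_\lambda\,\mathbf{E}\bigl[\mathbf{1}_{\{\type\theta_s=\nu\}}\,f(\theta_s(0))\bigr].
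\end{equation}

Next we sort the triples by $(E^+,\theta^+)$. Let $S_\lambda$ be the number of admissible maps $\varphi$ for this pair, and represent the pair by a lattice $L$ in $(V,N)$, with $N$ of type $\nu$. The surjections annihilating $\theta^+$ are the maps $\varphi=\bar\varphi\circ\pi$ with $\bar\varphi:\pi(L)\to\cO^r$ surjective. The type of $\ker\varphi$ is that of $N$ on the preimage in $V$ of the generic kernel of $\bar\varphi$. Thus $S_\lambda$ depends on $L$ only through $\pi(L)$. Being invariant under $G(\K)$, it is a function of $\mathsf{C}(E^+,\theta^+)$. Proposition \ref{independence:prp} now yields
\begin{equation}\label{count:b}
\Sigma(f)=Z_\nu\,\mathbf{E}_\nu\bigl[S_\lambda\,f(\theta^+(0))\bigr]
=Z_\nu\,\mathbf{E}_\nu[S_\lambda]\;\mathbf{E}_\nu\bigl[f(\theta^+(0))\bigr].
\end{equation}
\end{subequations}

Comparing Eqs.~\eqref{count:a} and \eqref{count:b} for $f=1$ gives
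\begin{equation}\label{balance}
Z_\lambda\,p(\lambda,\nu)=Z_\nu\,\mathbf{E}_\nu[S_\lambda],
\end{equation}
and the choice $f=\chi$ then gives Eq.~\eqref{joint}.

Finally, we sum Eq.~\eqref{joint} over $\nu$. Given $(E,\theta)$, the matrix $s(0)$ is uniform because $E$ is nonnegative. Lemma \ref{hall:lem} therefore shows that
\begin{equation*}
\sum_\nu p(\lambda,\nu)M_\nu=\mathbf{E}\bigl[\chi_{\theta_s(0)}\bigr]=M_\lambda\,\chi_{1^r}=M_\lambda\,\frac{e_r}{e_r(\tau)} .
\end{equation*}
By Proposition \ref{fiber:prp}, comparison with Eq.~\eqref{pieri} proves Eq.~\eqref{transition}.
\end{proof}

Read in the opposite direction, the theorem computes a two-parameter analog of the number $g^\nu_{\lambda,1^r}$ from the proof of Lemma \ref{hall:lem}.

\begin{corollary}[Hall Numbers]\label{hall:cor}
Let $(E,\theta)$ have law $\mathbf{P}_\nu$, and let $|\lambda|=|\nu|-r$. The expected number of subbundles $E'\subset E$ such that $\theta(E)\subset E'$, $E/E'\cong\cO^r$ and $\type\theta|_{E'}=\lambda$ is equal to
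\begin{equation*}
t^{\,n(\lambda)+\binom r2-n(\nu)}\;\frac{c'_\nu}{c'_\lambda}\;\psi'_{\nu/\lambda}.
\end{equation*}
\end{corollary}

\begin{proof}
The number of these subbundles is $S_\lambda/|\GL_r(\F)|$. Combine Eqs.~\eqref{balance}, \eqref{transition}, \eqref{M=P} and \eqref{principal} with $|\GL_r(\F)|\,e_r(\tau)=t^{-\binom{r+1}{2}}$.
\end{proof}

\section{Macdonald processes from triangular matrices}\label{sec4}

\subsection{The ascending process}
Let $\rho$ be a real specialization of the ring of symmetric functions that is nonnegative on all $P_\kappa(x;0,t)$. Examples are $\tau$, the evaluation at any summable sequence of nonnegative numbers, and the Plancherel specialization. By Eqs.~\eqref{M} and \eqref{M=P}, $\rho$ is also nonnegative on all $P_\lambda(x;q,t)$. Let $\beta_1,\beta_2,\ldots$ be positive numbers such that
\begin{equation*}
\mathcal{E}(\beta_k)=\sum_{r\geq0}\beta_k^r\,e_r(\rho)<\infty .
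\end{equation*}

Starting from the empty matrix $N_0$, we build nilpotent matrices $N_1,N_2,\ldots$ over $\K$, each of which is an upper left corner of the next. Suppose that $N_{k-1}$ has type $\lambda$ with $P_\lambda(\rho)>0$.
\begin{enumerate}
\item Draw $r\geq0$ with probability $\beta_k^re_r(\rho)/\mathcal{E}(\beta_k)$.
\item Draw a pair $(E,\theta)$ of type $\lambda$ together with $s\in H^0(E)^r$, with probability proportional to
\begin{equation}\label{tilt}
w(E,\theta)\,|H^0(E)|^{-r}\,\chi_{\theta_s(0)}(\rho).
\end{equation}
\item Choose a basis of the generic fiber of $E$ in which $\theta$ has the matrix $N_{k-1}$, and let $N_k$ be the corresponding matrix of $\theta_s$.
\end{enumerate}
For $\rho=\tau$ the last factor in \eqref{tilt} equals one. In that case the step consists of choosing a random lattice stable under $N_{k-1}$ and appending $r$ uniform sections of it as new columns.

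\begin{theorem}[Matrix Model for the Macdonald Process]\label{process:thm}
The types $\lambda^{(k)}$ of the matrices $N_k$ form a Markov chain with
\begin{equation}\label{process}
\Prob\bigl(\lambda^{(1)},\ldots,\lambda^{(m)}\bigr)
=P_{\lambda^{(m)}}(\rho;q,t)\prod_{k=1}^m
\frac{\psi'_{\lambda^{(k)}/\lambda^{(k-1)}}\;\beta_k^{|\lambda^{(k)}|-|\lambda^{(k-1)}|}}{\mathcal{E}(\beta_k)} .
\end{equation}
Equivalently, the conjugate partitions form the ascending Macdonald process with parameters $(t,q)$, variables $\beta_1,\ldots,\beta_m$ and specialization $\rho\circ\omega_{t,q}$, where $\omega_{t,q}$ is Macdonald's duality automorphism.
\end{theorem}

\begin{proof}
The law of the $k$th step depends on the past only through $\lambda=\lambda^{(k-1)}$, and the choice of basis does not affect the type. Fix $r$ with $e_r(\rho)>0$. By Eqs.~\eqref{joint}, \eqref{transition} and \eqref{M=P}, the total weight \eqref{tilt} of the event $\type\theta_s=\nu$ is
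\begin{equation*}
Z_\lambda\,p(\lambda,\nu)\,M_\nu(\rho)=\frac{Z_\lambda}{P_\lambda(\tau)e_r(\tau)}\,\psi'_{\nu/\lambda}P_\nu(\rho).
\end{equation*}
By Eq.~\eqref{pieri}, one has $\sum_\nu\psi'_{\nu/\lambda}P_\nu(\rho)=P_\lambda(\rho)e_r(\rho)>0$. So the step is well defined, it leads almost surely to a type $\nu$ with $P_\nu(\rho)>0$, and
\begin{equation}\label{step}
\Prob\bigl(\lambda^{(k)}=\nu\mid\lambda,r\bigr)=\psi'_{\nu/\lambda}\,\frac{P_\nu(\rho)}{P_\lambda(\rho)e_r(\rho)} .
\end{equation}
After multiplication by the probability of $r$, the product over $k$ telescopes to Eq.~\eqref{process}. The last assertion follows from the identities
\begin{equation*}
\psi'_{\nu/\lambda}\,\beta^{|\nu|-|\lambda|}=P_{\nu'/\lambda'}(\beta;t,q),\qquad
P_\nu(x;q,t)=\omega_{t,q}\,Q_{\nu'}(x;t,q)
\end{equation*}
of \cite[Ch.~VI, \S\S5--7]{mac:symmetric}, where $Q_\mu=b_\mu P_\mu$. They turn Eq.~\eqref{process} into the defining formula of the ascending process in \cite{bor-cor:macdonald}.
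\end{proof}

If one takes $\rho=\tau$ and fixes $r=1$ at every step, then Eq.~\eqref{step} describes a chain that adds one box at a time with transition probabilities $p(\lambda,\nu)$. This is the two-parameter deformation of the chain recalled at the start of Section \ref{sec1}.

\subsection{A matrix of random polynomials}
The one-time and consecutive two-time distributions of this last chain can be realized without choosing any lattices. Let $x_1>x_2>\cdots$ be the points of a Poisson process on $\mathbb{R}$ with intensity $\log(1/q)\,q^x\,dx$. Given these points, let $\Theta$ be the infinite strictly upper triangular matrix with independent entries
\begin{equation}\label{Theta}
\Theta_{ij}\ \text{uniform in}\ \{f\in\F[z]\mid\deg f\leq x_i-x_j\}\qquad(i<j).
\end{equation}
We write $\Theta_n$ for its upper left $n\times n$ corner and $\mu^{(n)}$ for the type of $\Theta_n$ over $\K$.

\begin{theorem}[Jordan Type of a Polynomial Matrix]\label{poisson:thm}
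Let $|\lambda|=n$ and $|\nu|=n+1$.

\emph{(i)} If $D_\lambda$ denotes the coefficient of $P_\lambda$ in $e_1^n$, then
\begin{equation}\label{measure}
\Prob\bigl(\mu^{(n)}=\lambda\bigr)=(1-t)^n\,D_\lambda\,P_\lambda(\tau).
\end{equation}

\emph{(ii)} One has $\Prob\bigl(\mu^{(n+1)}=\nu\mid\mu^{(n)}=\lambda\bigr)=p(\lambda,\nu)$.

\emph{(iii)} Conditionally on $\mu^{(n)}=\lambda$, the types of the reductions of $\Theta_n$ modulo the monic irreducible polynomials are independent. Modulo a polynomial of degree $k$, the probability of type $\kappa$ is the coefficient of $\chi_\kappa$ in $P_\lambda/P_\lambda(\tau)$, with $(q,t)$ replaced throughout by $(q^k,t^k)$.
\end{theorem}

\begin{proof}
The numbers $q^{x_1}<q^{x_2}<\cdots$ are the arrival times of a Poisson process of rate one. Hence the differences $h_i=x_i-x_{n+1}$, $1\leq i\leq n$, are the order statistics of $n$ independent variables with $\Prob(h>y)=q^y$ for $y\geq0$. The integer part and the fractional part of such a variable are independent. We relabel the indices $1,\ldots,n$ so that the fractional parts decrease. Then the integers $d_i=\lfloor h_i\rfloor$ are independent with $\Prob(d_i=j)=(1-q)q^j$, and
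\begin{equation*}
\lfloor h_i-h_j\rfloor=\begin{cases}d_i-d_j&\text{if}\ i<j,\\ d_i-d_j-1&\text{if}\ i>j.\end{cases}
\end{equation*}
Put $E_d=\cO(d_1)\oplus\cdots\oplus\cO(d_n)$. By Eq.~\eqref{degrees}, given the points, the relabeled matrix $\Theta_n$ is uniform in
\begin{equation*}
\mathfrak{n}_d=\{\theta\in\End E_d\mid\theta(\infty)\ \text{is strictly upper triangular}\},
\end{equation*}
and the next column of $\Theta$ is an independent uniform element of $H^0(E_d)$.

We now determine the law of the class of $(E_d,\Theta_n)$. For a bundle $E$ of rank $n$, the group $\Aut E$ acts on the fiber at $\infty$ through a parabolic subgroup whose block sizes are the multiplicities of the summands $\cO(j)$. By the Bruhat decomposition, every nonnegative bundle with a complete flag in this fiber is isomorphic to $E_d$ with its standard flag, for exactly one $d\in\mathbb{Z}_{\geq0}^n$. The endomorphisms that preserve this flag are the sums of a constant diagonal matrix and an element of $\mathfrak{n}_d$. The nilpotent ones form $\mathfrak{n}_d$, and there are $(|\F|-1)^n|\mathfrak{n}_d|$ invertible ones.

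Let $\Phi(\kappa)$ be the number of complete flags stable under a nilpotent matrix of type $\kappa$ over $\F$. Counting pairs together with a stable flag at $\infty$ in two ways, we find for every bounded isomorphism invariant $f$ that
\begin{equation*}
\sum_{\substack{(E,\theta)\\ \operatorname{rank}E=n}}w(E,\theta)\,\Phi(\kappa_\infty)\,f(E,\theta)
=\sum_{d\in\mathbb{Z}_{\geq0}^n}\frac{q^{d_1+\cdots+d_n}}{(|\F|-1)^n|\mathfrak{n}_d|}\sum_{\theta\in\mathfrak{n}_d}f(E_d,\theta).
\end{equation*}
The right-hand side is a constant multiple of the expectation of $f(E_d,\Theta_n)$. Conditionally on $\mu^{(n)}=\lambda$, the class of $(E_d,\Theta_n)$ therefore has a density with respect to $\mathbf{P}_\lambda$ that depends only on $\kappa_\infty$. By Proposition \ref{independence:prp}, the joint law of $\mathsf{C}$ and of the $\kappa_v$ with $v\neq\infty$ is the same as under $\mathbf{P}_\lambda$. Part \emph{(iii)} follows from this and from Proposition \ref{fiber:prp}, applied over the residue field with $q^k$ in place of $q$.

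The type of $\theta_s$ over $\K$ depends only on the image of $s$ in $\bar V$. For uniform $s$, this image is a uniform section of $\pi(L)$ by Lemma \ref{cokernel:lem}. Hence the conditional probability that $\type\theta_s=\nu$, given the pair, is a function of $\mathsf{C}$ alone. Its average is thus the same as under $\mathbf{P}_\lambda$, and part \emph{(ii)} follows from Theorem \ref{pieri:thm}.

Part \emph{(i)} follows from part \emph{(ii)} by induction on $n$, since $e_1(\tau)=1/(1-t)$ and $D_\nu=\sum_{|\lambda|=n}D_\lambda\psi'_{\nu/\lambda}$.
\end{proof}

We do not assert that the sequence $\mu^{(n)}$ is a Markov chain. In Theorem \ref{process:thm} that property comes from drawing a new lattice at each step.

For $n=3$, Eq.~\eqref{measure} can be checked directly. The gaps $y_j=x_j-x_{j+1}$ are independent with $\Prob(y_j>y)=q^{jy}$, and the fractional parts of $y_1$ and $y_2$ have a sum exceeding one with probability $q/(1+q)$. This gives
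\begin{align*}
\Prob\bigl(\mu^{(3)}=(3)\bigr)&=\Prob(\Theta_{12}\Theta_{23}\neq0)=\frac{(1-t)^2}{(1-qt)(1-q^2t)},\\
\Prob\bigl(\mu^{(3)}=(1^3)\bigr)&=\mathbf{E}\bigl[t^{\,3+\lfloor y_1\rfloor+\lfloor y_2\rfloor+\lfloor y_1+y_2\rfloor}\bigr]
=\frac{t^3(1-q)^2}{(1-qt)(1-qt^2)},
\end{align*}
in agreement with the theorem.

\subsection{Degenerations}
As $q\to0$, the measure $\mathbf{P}_\lambda$ concentrates on the trivial bundle, and each difference $x_i-x_j$ tends to zero in probability. The entries of $\theta$, $s$ and $\Theta_n$ thus become constants. Theorem \ref{poisson:thm} reduces to the law of the Jordan type of a uniform strictly triangular matrix over $\F$ \cite{bor:limit,kir:variations}, and Corollary \ref{hall:cor} reduces to the classical formula for $g^\nu_{\lambda,1^r}$.

At $q=t$ the Macdonald functions are the Schur functions $s_\lambda$. One has $\psi'_{\nu/\lambda}=1$ on vertical strips, and $D_\lambda$ is the number of standard tableaux of shape $\lambda$. Eq.~\eqref{measure} then reads
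\begin{equation*}
\Prob\bigl(\mu^{(n)}=\lambda\bigr)=D_\lambda\,s_\lambda\bigl(1-t,(1-t)t,(1-t)t^2,\ldots\bigr).
\end{equation*}
So for $q=1/|\F|$ the Jordan type of $\Theta_n$ over $\F(z)$ has the same law as the Robinson-Schensted shape of a word of $n$ independent geometric letters with parameter $t$.

\end{document}
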